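\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs,tikz}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pa}{\mathcal{P}}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Spillback and Multi-Commodity\\ Nash Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A road that cannot take up more traffic obstructs the junction behind it. This effect is called \emph{spillback}. Nash flows over time are known to exist for many commodities without spillback, and for one commodity with spillback. We settle the existence question when both features are present.

The answer depends on how the entrance of an edge is limited. With storage capacities alone, an equilibrium exists in every network, even with kinematic waves and deadlocks. This remains true with inflow capacities, provided that they may be overdrawn by an arbitrarily small fixed volume. If they are enforced strictly, as in the standard model, existence fails. We give an acyclic network with rational data and no equilibrium, in which four commodities have two paths each and five have a single path.
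\end{abstract}

\section{Introduction}

In 1969, Vickrey~\cite{Vi69} described a congested road as a bottleneck with a first-in-first-out (FIFO) queue. Koch and Skutella~\cite{KS11} studied networks of such bottlenecks in which every flow particle takes a quickest path. The resulting equilibria are called \emph{Nash flows over time}. They exist for any number of commodities~\cite{CCL15,MW10,Se20a}, and for one commodity with constant inflow their travel times are unique~\cite{OSV21}.

In these results, a queue never affects the edges behind it. Sering and Vargas Koch~\cite{SV19} added \emph{spillback} to the model. Every edge gets a storage capacity and an inflow capacity, and a node slows down its incoming edges when an outgoing edge reaches one of these limits. They proved that equilibria exist for a single commodity, and this extends to \emph{kinematic waves}, where vacated space needs time to travel upstream~\cite{Se20b}. The construction treats particles in the order of their departure. With several commodities this is impossible, because a particle can be delayed by particles that depart later~\cite{Se20a}.

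In transportation science, the question is known as the existence of \emph{dynamic user equilibria with physical queues}. Szeto and Lo~\cite{SL06} observed that in a time-discrete model, jumps in the travel times can rule out equilibria. In continuous time, Han, Piccoli and Friesz~\cite{HPF16} gave conditions under which travel times depend continuously on the path flows. Fixed-point proofs of existence, however, use continuity under \emph{weak} convergence, and junctions without buffers are known to behave badly~\cite{BY15}. The closest positive result is due to Bressan and Nguyen~\cite{BN15}. They consider conservation laws with buffers at the junctions and with departure time choice, and obtain equilibria under the assumption that travel times stay bounded. To our knowledge, existence in continuous time has remained open both for junctions without buffers and for networks in which traffic can lock up.

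Our main tool comes from a different problem. To orient a network for flows over time, Arulselvan, Gro\ss{} and Skutella~\cite{AGS14} simulate the supplies and demands of the terminals by capacities of auxiliary edges. They choose these capacities by Brouwer's theorem so that every supply and demand is respected, and a capacity is finite only if the corresponding volume is used up. Spillback asks for the same alternative at every node and at every time: volumes must stay within their limits, and rates may be reduced only where a limit is reached.

\paragraph{\textbf{Our Contribution.}}
In Section~\ref{sec:yes} we simulate the volume limits by capacities as in~\cite{AGS14}, and determine these capacities and the routes in one fixed point. This yields multi-commodity equilibria with storage capacities and kinematic waves in arbitrary networks. We assume no bound on the travel times, and we need neither uniqueness nor continuity of the spillback dynamics. Inflow capacities are covered if an edge may overdraw them by some volume $\beta>0$, which plays the role of the buffers in~\cite{BN15}.

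In Section~\ref{sec:no} we show that $\beta>0$ is necessary. For $\beta=0$, which is the model of~\cite{SV19} with several commodities, there is an instance without an equilibrium. It is acyclic, its capacities are constant, and its travel times are finite and Lipschitz continuous. It is also an instance of the link transmission model~\cite{HPS16,Yp07} with Daganzo's FIFO rule at forks~\cite{Da95}. An equilibrium would have to route particles according to the parity of infinitely many binary digits of their departure time. Obstructions of this kind were used by Simon~\cite{Si03} and Levy~\cite{Le13} for Bayesian and stochastic games. What is new here is that a small road network enforces one. Table~\ref{tab:overview} summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{c@{\hspace{4mm}}l@{\hspace{4mm}}c@{\hspace{4mm}}l}
\toprule
Commodities & Limits on entering an edge & Existence & Reference\\
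\midrule
any & none & yes & \cite{CCL15,MW10}\\
1 & storage and inflow, $\beta=0$ & yes & \cite{SV19}\\
any & storage & yes & Corollary~\ref{cor:storage}\\
any & storage and inflow, $\beta>0$ & yes & Theorem~\ref{thm:yes}\\
any & inflow, $\beta=0$ & not always & Theorem~\ref{thm:no}\\
\bottomrule
\end{tabular}\\[1.5mm]
\caption{Existence of Nash flows over time.\label{tab:overview}}
\end{table}

\section{Preliminaries}

\paragraph{Networks and Commodities.}
A \emph{network} is a finite directed graph. Each edge $e$ has a transit time $\tau_e>0$, a wave time $\omega_e\ge0$, an outflow capacity $u_e^-\in(0,\infty)$, an inflow capacity $u_e^+\in(0,\infty]$ and a storage capacity $\sigma_e\in(0,\infty]$. There are finitely many commodities. Commodity $i$ has a source $s_i$, a sink $t_i$ and a bounded measurable departure rate $r_i\ge0$ with bounded support in $[0,\infty)$. Its set $\Pa_i$ of $s_i$-$t_i$-paths is nonempty, and we regard the sets $\Pa_i$ as disjoint. No edge enters a source or leaves a sink. Edges leaving a source have $u_e^+=\sigma_e=\infty$, so that flow can always depart. Statements about rates are meant almost everywhere.

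\paragraph{Throttled Flows.}
For a path $P$ and an edge $e\in P$, let $F^+_{P,e}(\theta)$ and $F^-_{P,e}(\theta)$ be the volumes on $P$ that have entered and left $e$ by time $\theta$. These functions are nondecreasing, Lipschitz, and zero for $\theta\le0$. We write $F^\pm_e$ for their sums over $P$, $f_e^\pm$ for the derivatives of these sums, and $H_P$ for $F^+_{P,e}$ on the first edge of $P$. The \emph{queue} at the head of $e$ is $z_e(\theta):=F_e^+(\theta-\tau_e)-F_e^-(\theta)$. Every node $w$ has a measurable \emph{throttle} $c_w:\R\to[0,1]$, equal to $1$ at negative times. These data form a \emph{throttled flow} if the following holds.
\begin{description}
\item[(F1)] $\sum_{P\in\Pa_i}H_P'=r_i$, and $F^+_{P,e'}=F^-_{P,e}$ whenever $e'$ follows $e$ on $P$.
\item[(F2)] For $e=(v,w)$ we have $z_e\ge0$ and $f_e^-\le c_wu_e^-$, and $f_e^-=c_wu_e^-$ wherever $z_e>0$.
\item[(F3)] If $F_e^-(\xi)=F_e^+(\theta)$, then $F^-_{P,e}(\xi)=F^+_{P,e}(\theta)$ for all $P\ni e$.
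\end{description}
Condition (F3) is FIFO. Let $S_e(\theta):=\int_0^\theta c_w(\xi)u_e^-\,d\xi$ be the service offered to $e=(v,w)$. By the usual formula for a fluid queue, (F2) is equivalent to
\begin{equation}\label{eq:min}
F_e^-(\theta)=\min_{0\le\eta\le\theta}\bigl\{F_e^+(\eta-\tau_e)+S_e(\theta)-S_e(\eta)\bigr\}\qquad\text{for all }\theta\ge0.
\end{equation}
By \eqref{eq:min} and (F3), the outflows of $e$ until time $\theta$ are determined by its inflows until time $\theta-\tau_e$. Induction over time therefore shows that every choice of throttles and of departures $H_P$ as in (F1) defines exactly one throttled flow.

\paragraph{Spillback.}
The \emph{load} and the \emph{overdraft} of $e$ are
\[
\ell_e(\theta):=F_e^+(\theta)-F_e^-(\theta-\omega_e),\quad
o_e(\theta):=\max_{0\le\eta\le\theta}\bigl\{F_e^+(\theta)-F_e^+(\eta)-u_e^+(\theta-\eta)\bigr\},
\]
with $o_e:=0$ if $u_e^+=\infty$. Fix a \emph{tolerance} $\beta\ge0$. The edge is \emph{full} at time $\theta$ if $\ell_e(\theta)=\sigma_e$. It is \emph{saturated} if $o_e(\theta)=\beta$ and $f_e^+(\theta)=u_e^+$. A throttled flow is \emph{feasible} if it also satisfies the following.
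\begin{description}
\item[(F4)] $\ell_e\le\sigma_e$ and $o_e\le\beta$ for all edges $e$.
\item[(F5)] For almost all $\theta$ with $c_v(\theta)<1$, an edge leaving $v$ is full or saturated.
\end{description}
For $\beta=0$, the bound on the overdraft says $f_e^+\le u_e^+$, and saturation says $f_e^+=u_e^+$. If also $\omega=0$, then (F2), (F4) and (F5) are the fair allocation, inflow and no slack conditions of~\cite{SV19}, where $c_v$ is called the spillback factor. Unlike~\cite{SV19}, we do not forbid deadlocks, which can arise with several commodities even if nobody has a choice of route.

\paragraph{Nash Flows over Time.}
A particle entering $e$ at time $\theta$ leaves as soon as the offered service exceeds the queue in front of it. Its \emph{ticket} and its \emph{exit time} are
\[
K_e(\theta):=S_e(\theta+\tau_e)+z_e(\theta+\tau_e),\qquad T_e(\theta):=\inf\{\xi\mid S_e(\xi)>K_e(\theta)\},
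\]
where $\inf\emptyset=\infty$ and $T_e(\infty)=\infty$. By (F2), the function $K_e-F_e^+$ is nondecreasing. Hence $K_e$ and $T_e$ are nondecreasing, and clearly $T_e(\theta)\ge\theta+\tau_e$.

From time $\theta+\tau_e$ on, all offered service is used until $F_e^-$ reaches $F_e^+(\theta)$. Thus $F_e^-(T_e(\theta))=F_e^+(\theta)$ whenever $T_e(\theta)$ is finite. If the throttle at the head of $e$ is positive almost everywhere, we obtain the usual definition
\begin{equation}\label{eq:usual}
T_e(\theta)=\inf\{\xi\ge\theta+\tau_e\mid F_e^-(\xi)\ge F_e^+(\theta)\}.
\end{equation}
Composing exit times gives the time $A_{P,e}(\theta)$ at which a particle departing on $P$ at time $\theta$ enters $e$, and the time $L_P(\theta)$ at which it reaches the sink. By (F1) and (F3),
\begin{equation}\label{eq:track}
F^+_{P,e}(A_{P,e}(\theta))=H_P(\theta)\qquad\text{whenever }A_{P,e}(\theta)<\infty.
\end{equation}
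A feasible flow is a \emph{Nash flow over time} if, for all $i$ and all $P,Q\in\Pa_i$, we have $L_P(\theta)\le L_Q(\theta)$ for almost all $\theta$ with $H_P'(\theta)>0$. In particular, flow ends in a deadlock only if all of its alternatives do.

\section{The Existence of Equilibria}

We first treat a positive tolerance, where (F4) consists of limits on volumes. Then we turn to tolerance zero, where one of the limits is a rate.

\subsection{Limits in Terms of Volume}\label{sec:yes}

\begin{theorem}\label{thm:yes}
For every network, every finite set of commodities and every $\beta>0$, there is a Nash flow over time. If the network is acyclic, all arrival times are finite.
\end{theorem}

\begin{proof}
We drop (F4) and (F5) and treat the throttles as free variables, which makes the dynamics well defined and continuous. On a time grid, a Brouwer fixed point selects throttles that simulate the dropped limits, as in~\cite[Lemma~1]{AGS14}, together with quickest routes. Then we refine the grid, as is common for route choice (see, e.g.,~\cite{HFY13}). Exit times may become discontinuous in the limit. We show that this can only make an alternative slower, and that it affects almost none of the actual flow.

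\paragraph{Limits of throttled flows.}
We say that throttled flows \emph{converge} if all functions $F^\pm_{P,e}$ converge locally uniformly and all throttles converge weak-$*$ in $L^\infty$. Then the functions $S_e$, $K_e$, $\ell_e$ and $o_e$ converge locally uniformly as well.

\begin{lemma}\label{lem:limit}
Every sequence of throttled flows has a subsequence that converges to a throttled flow. For a convergent sequence, every path $P$ and all times $\theta_n\to\theta<\infty$, the following holds.
\begin{itemize}
\item[(a)] $\limsup_nL^n_P(\theta_n)\le L_P(\theta)$.
\item[(b)] $L^n_P(\theta_n)\to L_P(\theta)$, unless $\theta$ lies in a fixed set of $dH_P$-measure zero. This set is empty if all limit functions $S_e$ are strictly increasing.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $F^\pm_{P,e}$ have a common Lipschitz constant, given by the outflow capacities and departure rates. A convergent subsequence exists by the theorems of Arzel\`a--Ascoli and Banach--Alaoglu. Condition (F1) and equation \eqref{eq:min} pass to the limit. Since every value of $F_e^-$ is a value of $F_e^+$, condition (F3) is equivalent to
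\[
|F^-_{P,e}(\xi)-F^+_{P,e}(\theta)|\le|F^-_e(\xi)-F^+_e(\theta)|\qquad\text{for all }\xi,\theta\text{ and }P\ni e,
\]
which passes to the limit, too.

Consider an edge $e$ and times $\theta_n\to\theta<\infty$. If $S_e(\xi)>K_e(\theta)$, then eventually $S^n_e(\xi)>K^n_e(\theta_n)$ and thus $T_e^n(\theta_n)\le\xi$. Hence $\limsup_nT_e^n(\theta_n)\le T_e(\theta)$. This is trivial for $\theta=\infty$, and by monotonicity it only requires $\limsup_n\theta_n\le\theta$. Induction along $P$ gives (a).

Call $k$ a \emph{plateau} of $e$ if $S_e=k$ on an interval of positive length. There are only countably many plateaus. If $K_e(\theta)$ is not a plateau, then every $\xi<T_e(\theta)$ satisfies $S_e(\xi)<K_e(\theta)$, so that eventually $T_e^n(\theta_n)\ge\xi$. In this case $T_e^n(\theta_n)\to T_e(\theta)$. The same is true for $\theta=\infty$, because $T^n_e(\theta_n)\ge\theta_n$. By induction along $P$, the convergence in (b) can only fail on the sets
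\[
\{\theta\mid A_{P,e}(\theta)<\infty,\ K_e(A_{P,e}(\theta))=k\},\qquad e\in P,\ k\text{ a plateau of }e.
\]
Each such set is an interval. Since $F_e^+$ and $K_e-F_e^+$ are nondecreasing, $F^+_e\circ A_{P,e}$ is constant on it. So is its nondecreasing summand $F^+_{P,e}\circ A_{P,e}$, which equals $H_P$ by \eqref{eq:track}. Hence the interval has $dH_P$-measure zero.\qed
\end{proof}

\paragraph{Choosing throttles by a fixed point.}
We measure the violation of the limits at a node $v$ by the continuous function
\[
\ex_v(\theta):=\max\bigl(\{-1\}\cup\{\ell_e(\theta)-\sigma_e,\ o_e(\theta)-\beta\mid e\text{ leaves }v\}\bigr).
\]
Let $n$ be an integer such that all departures take place before time $n$. We divide $[0,n)$ into \emph{slots} $[j/n,(j+1)/n)$.

\begin{lemma}\label{lem:brouwer}
There is a throttled flow such that for every slot, with starting time $\theta_j=j/n$,
\begin{itemize}
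\item $c_v=1$ on the slot if $\ex_v(\theta_j)<0$, and $c_v=1/n$ on the slot if $\ex_v(\theta_j)>0$;
\item if $H_P$ increases on the slot, $P\in\Pa_i$, then $L_P(\theta_j)\le L_Q(\theta_j)$ for all $Q\in\Pa_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For every slot $j$, choose a number $c_{v,j}\in[1/n,1]$ for each node and a probability vector $p_{i,j}$ on $\Pa_i$ for each commodity. These choices form a compact convex set of finite dimension. Each choice defines a unique throttled flow: on slot $j$ we set $c_v=c_{v,j}$ and $H_P'=p_{i,j}(P)\,r_i$, and after time $n$ we set $c_v=1$. All throttles are at least $1/n$, so exit times are finite and all $S_e$ are strictly increasing. By uniqueness and Lemma~\ref{lem:limit}, the numbers $\ex_v(\theta_j)$ and $L_P(\theta_j)$ depend continuously on the choice. Thus the map
\[
c_{v,j}\mapsto\Pi\bigl(c_{v,j}-\ex_v(\theta_j)\bigr),\qquad
p_{i,j}\mapsto\Pi\bigl(p_{i,j}-(L_P(\theta_j))_{P\in\Pa_i}\bigr)
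\]
is continuous, where $\Pi$ is the Euclidean projection onto $[1/n,1]$ and onto the simplex, respectively. By Brouwer's theorem it has a fixed point. The first property is immediate for this point. Moreover, $p_{i,j}$ minimizes $p\mapsto\sum_Pp(P)L_P(\theta_j)$ over the simplex, which gives the second.\qed
\end{proof}

We mark the flow of Lemma~\ref{lem:brouwer} by a superscript $n$ and pass to a subsequence that converges to a throttled flow. It remains to show that this limit is feasible and an equilibrium.

\paragraph{Recovering the volume limits.}
On a compact interval on which $\ex_v<0$, we have $c_v^n=1$ for all large $n$. Hence $c_v=1$ almost everywhere on $\{\ex_v<0\}$. In the same way, $c_v=0$ almost everywhere on $\{\ex_v>0\}$.

Suppose that the open set $\{\ex_v>0\}$ is nonempty. Then $v$ is not a source. During a component of this set, no flow leaves the edges into $v$, so none enters the edges out of $v$. Their loads and overdrafts do not increase, and neither does $\ex_v$. But $\ex_v(0)<0$, so $\ex_v$ is zero at the left end of the component, a contradiction. This proves (F4).

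Consequently, $\ex_v(\theta)=0$ for almost all $\theta$ with $c_v(\theta)<1$. At such a time, some edge $e$ leaving $v$ is full or has $o_e(\theta)=\beta$. We have $o_e'=f_e^+-u_e^+$ where $o_e>0$, and $o_e'=0$ almost everywhere on $\{o_e=\beta\}$. Since $\beta>0$, the edge is saturated at almost all of these times. This proves (F5).

\paragraph{Recovering the equilibrium condition.}
Let $P,Q\in\Pa_i$. Take a time $\theta$ in the support of $dH_P$ and outside the exceptional set of Lemma~\ref{lem:limit}(b). This covers $dH_P$-almost all times. In every neighborhood of $\theta$ the function $H_P$ increases, and so does $H_P^n$ for large $n$. Hence there are slots on which $H_P^n$ increases and whose starting times $\theta_n$ converge to $\theta$. The two lemmas give
\[
L_P(\theta)=\lim_nL_P^n(\theta_n)\le\limsup_nL_Q^n(\theta_n)\le L_Q(\theta).
\]

\paragraph{Acyclic networks.}
We show in reverse topological order that every throttle eventually equals $1$, which makes all exit times finite. Consider a node $v$ and an edge $e=(v,w)$. The function $F_e^+$ is bounded by the total volume and thus converges. As $c_w$ is eventually $1$, the function $F_e^-$ converges to the same limit. Hence $\ell_e$ and $o_e$ tend to zero. From some time on, no edge leaving $v$ is full or saturated, and (F5) gives $c_v=1$.\qed
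\end{proof}

If the inflow capacities cannot be exceeded, the tolerance is not needed.

\begin{corollary}\label{cor:storage}
Suppose that for every edge $e=(v,w)$, the inflow capacity $u_e^+$ is at least the total outflow capacity of the edges into $v$. Then a Nash flow over time exists for $\beta=0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:yes} with $\beta=1$. All overdrafts are zero, so (F5) is satisfied by full edges alone. Thus the flow is also feasible for $\beta=0$.\qed
\end{proof}

Our exit times differ from the usual ones in \eqref{eq:usual} only if a throttle vanishes. Suppose, in line with~\cite{SV19}, that every finite storage capacity satisfies $\sigma_e>\beta+u_e^+(\tau_e+\omega_e)$. Then this happens only behind a deadlock. Indeed, at almost every time $\theta$ with $c_v(\theta)=0$, no edge leaving $v$ receives flow, so some $e=(v,w)$ is full. Its load has derivative zero, which gives $f_e^-(\theta-\omega_e)=0$. Moreover, $z_e(\theta-\omega_e)\ge\sigma_e-\beta-u_e^+(\tau_e+\omega_e)>0$, so $c_w(\theta-\omega_e)=0$. Repeating this argument leads into a cycle of blocked edges. In an acyclic network, \eqref{eq:usual} therefore holds throughout.

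Notice also that the existence proof does not use that $u_e^-$ is constant. It applies to bounded measurable outflow capacities $u_e^-(\theta)\ge0$, such as those of traffic lights. In continuous time, jumps in the travel times are thus no obstacle by themselves.

\subsection{Limits in Terms of Rate}\label{sec:no}

We now show that Theorem~\ref{thm:yes} fails for $\beta=0$.

\begin{theorem}\label{thm:no}
For $\beta=0$, there is an acyclic network with nine commodities that has no Nash flow over time. All data are rational, the departure rates are step functions, and every commodity has at most two paths. This holds for arbitrary wave times and for all storage capacities larger than $33$.
\end{theorem}

\begin{proof}
We let four commodities with two paths each hold four queues at prescribed levels. To do so, each of them has to compensate the choices of another one exactly. We arrange these dependencies in a ring, so that they add up to a functional equation for one of the path flows. This equation has no measurable solution.

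\paragraph{The instance.}
To simplify the numbers, we allow zero transit times and start at time $-1$. This is no loss of generality. Number the nodes in topological order by $\pi(v)\ge1$, add $\pi(w)-\pi(v)$ to the transit time of every edge $(v,w)$, and delay commodity $i$ by $\pi(s_i)$. As no edge will ever be full, this merely shifts all events at $v$ by $\pi(v)$.

There are six \emph{main edges} $a,b,d,g,h_0,h_1$, all with transit time zero. The head of $a$ is the tail of $b$, and otherwise they are disjoint. The edges $a$ and $d$ have capacity $8$, and the other four have capacity $2$. Here, capacity $u_e$ means $u_e^+=u_e^-=u_e$, except that edges leaving a source keep $u_e^+=\infty$.

Every commodity has its own source $s$ and sink $t$. Table~\ref{tab:instance} lists the departure rates and paths. Each arrow is a further edge, called a \emph{connector}, and the two paths of $X$ share their first connector. The network is acyclic, and no commodity has any other path; see Fig.~\ref{fig:instance}. The total volume is $33$, so no edge is ever full.

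\begin{table}[t]
\centering
\begin{tabular}{l@{\hspace{3mm}}l@{\hspace{4mm}}l@{\hspace{4mm}}l}
\toprule
Commodity & Departure rate & First path & Second path\\
\midrule
$X$ & $2$ on $[0,2)$ & $s\to a\,b\to d\to g\xrightarrow{u=1}t$ & $s\to a\xrightarrow{\tau=2}t$\\
$Y$ & $1$ on $[0,1)$ & $s\to a\,b\to h_1\to t$ & $s\xrightarrow{\tau=1}h_0\to t$\\
$Z_0$ & $1$ on $[1,2)$ & $s\to h_0\to t$ & $s\to g\to t$\\
$Z_1$ & $1$ on $[1,2)$ & $s\to h_1\xrightarrow{\tau=1/2}t$ & $s\xrightarrow{\tau=1}g\to t$\\
\midrule
$B_a$ & $4$ on $[-1,0)$, $1$ on $[0,2)$ & $s\to a\,b\to t$\\
$B_d$ & $2$ on $[1,5)$ & $s\to d\xrightarrow{u=1}t$\\
$B_e$, $e=g,h_0,h_1$ & $2$ on $[-1,1)$ & $s\to e\xrightarrow{u=1}t$\\
\bottomrule
\end{tabular}\\[1.5mm]
\caption{The instance. Connectors have capacity $8$ and transit time $0$ unless marked otherwise.\label{tab:instance}}
\end{table}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,yscale=0.85,
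 box/.style={draw,thick,minimum size=6mm},
 term/.style={draw,circle,inner sep=0.5pt,minimum size=7mm}]
\node[term] (sX) at (0,2) {$s_X$};
\node[term] (sY) at (0,-1) {$s_Y$};
\node[term] (s1) at (5.3,1.25) {$s_{Z_1}$};
\node[term] (s0) at (5.3,-0.25) {$s_{Z_0}$};
\node[box] (a) at (1.5,2) {$a$};
\node[box] (b) at (2.1,2) {$b$};
\node[box] (d) at (4,2) {$d$};
\node[box] (g) at (7.5,2) {$g$};
\node[box] (h1) at (7.5,0.5) {$h_1$};
\node[box] (h0) at (7.5,-1) {$h_0$};
\node[term] (tX) at (10.5,2) {$t_X$};
\node[term] (t1) at (10.5,1) {$t_{Z_1}$};
\node[term] (t0) at (10.5,0) {$t_{Z_0}$};
\node[term] (tY) at (10.5,-1) {$t_Y$};
\foreach \p/\q in {sX/a,sY/a,sY/h0,b/d,d/g,s1/g,s1/h1,s0/g,s0/h0,g/tX,g/t1,g/t0,h1/t1,h1/tY,h0/t0,h0/tY}
 \draw[->] (\p) -- (\q);
\draw[->] (b.south east) |- (h1);
\draw[->] (a.north east) -- ++(0,0.6) -| (tX);
\end{tikzpicture}
\caption{The paths of $X$, $Y$, $Z_0$ and $Z_1$. Boxes are main edges, traversed from left to right.\label{fig:instance}}
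\end{figure}

Assume that there is a Nash flow over time. If $c_v<1$, then by (F5) an edge leaving $v$ is saturated. So flow passes through $v$, and $c_v>0$. Hence all exit times are given by \eqref{eq:usual}.

\paragraph{Queues in front of a fork.}
A main edge $e$ is the only edge into its head. For an edge $e'$ leaving this head, let $f^+_{e,e'}$ be the rate at which flow bound for $e'$ enters $e$. We define the \emph{workload} of $e$ by
\[
\lambda_e:=\max\Bigl\{\frac{f_e^+}{u_e},\ \max_{e'}\frac{f^+_{e,e'}}{u_{e'}}\Bigr\}.
\]

\begin{lemma}\label{lem:fork}
Let $e$ be a main edge.
\begin{itemize}
\item[(a)] $T_e$ is Lipschitz and $\lambda_e\le T_e'\le\max\{1,\lambda_e\}$. Where $T_e(\theta)>\theta$, we have $T_e'=\lambda_e$.
\item[(b)] Let $M$ be an affine function of slope $\gamma$ with $M(\theta)>\theta$ on a compact interval $I$, and let $T_e=M$ at the left end of $I$. Suppose that almost everywhere on $I$, $T_e>M$ implies $\lambda_e\le\gamma$ and $T_e<M$ implies $\lambda_e\ge\gamma$. Then $T_e=M$ and $\lambda_e=\gamma$ on $I$.
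\end{itemize}
\end{lemma}

\begin{proof}
Index the flow on $e$ by the volume $m$ that has entered before it, and let $\alpha_{e'}(m)$ be the share bound for $e'$. By (F3), the shares are the same on entering and on leaving $e$. The function
\[
W(m):=\int_0^m\max\Bigl\{\frac1{u_e},\ \max_{e'}\frac{\alpha_{e'}(m')}{u_{e'}}\Bigr\}\,dm'
\]
is Lipschitz and strictly increasing. By substitution, $(W\circ F_e^+)'=\lambda_e$ and
\[
\mu:=(W\circ F_e^-)'=\max\Bigl\{\frac{f_e^-}{u_e},\ \max_{e'}\frac{f^+_{e'}}{u_{e'}}\Bigr\}\le1.
\]
Where $z_e>0$ we have $\mu=1$: either the throttle is $1$ and $f_e^-=u_e$, or some $e'$ is saturated. With \eqref{eq:usual}, this gives
\[
T_e(\theta)=\theta+W(F_e^+(\theta))-W(F_e^-(\theta)).
\]
Hence $T_e'=1+\lambda_e-\mu\ge\lambda_e$, with equality where $T_e(\theta)>\theta$. Almost everywhere else, $T_e'=1$. This proves (a).

In (b), part (a) and the assumptions give $(T_e-M)(T_e-M)'\le0$ on $I$. So $(T_e-M)^2$ stays zero. Then $T_e(\theta)>\theta$ on $I$, and $\lambda_e=T_e'=\gamma$.\qed
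\end{proof}

\paragraph{Bounding the rates.}
A connector into a sink is never throttled and has no queue. Every other connector ends at the tail $v$ of a main edge $e$, which is the only edge leaving $v$. If the connectors into $v$ together deliver a rate of at most $u_e$, they have no queues either. Indeed, if $c_v=1$, none of their queues grows. If $c_v<1$, their total outflow is $u_e$, so the sum of their queues does not grow. We now check this bound for the main edges in topological order.

Edge $a$ receives a rate of at most $4$. Let $x(\theta)\in[0,2]$ and $y(\theta)\in[0,1]$ be the rates at which $X$ and $Y$ depart on their first paths. Then $\lambda_a=2$ on $[-1,0)$, so $T_a(0)=1$. On $[0,2)$ we have
\begin{equation}\label{eq:a}
\lambda_a=\tfrac12(1+x+y),\qquad\text{and thus}\qquad y\le\lambda_a\le T_a'\le2.
\end{equation}
Hence $2\le T_a(2)\le5$. By \eqref{eq:track}, commodity $X$ leaves $a$ during $[1,T_a(2)]$ at a total rate of at least $1$. Commodity $Y$ leaves $a$ at a rate of at most $1$, and not before time $1$. Since $\lambda_b\le1$, edge $b$ causes no delay.

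Edge $d$ receives a rate of at most $4$, and nothing before time $1$. On $[1,5)$, commodity $B_d$ gives $\lambda_d=2$, whatever $X$ does. Therefore
\begin{equation}\label{eq:d}
T_d(\xi)=2\xi-1\qquad\text{for }\xi\in[1,5].
\end{equation}
So $d$ halves the rate of $X$, which is at most $u_b=2$. Thus $X$ enters $g$ at a rate of at most $1$, and not before time $1$.

Before time $1$, each edge $e\in\{g,h_0,h_1\}$ receives only $B_e$, at rate $2$ and with workload $2$. Afterwards it receives at most $1$ from $X$ or $Y$, and at most $1$ from $Z_0$ and $Z_1$ together. This shows that no connector has a queue. It also shows that these three edges satisfy
\[
T_e(1)=3=M(1),\qquad\text{where }M(\theta):=\tfrac12(\theta+5).
\]
Note that $M(\theta)>\theta$ on $[1,3]$.

\paragraph{Determining the exit times.}
We apply Lemma~\ref{lem:fork}(b) to $g$, then to $h_0$ and $h_1$, and finally to $a$.

\emph{Edge $g$.} For $\eta\in[1,3]$, let $p(\eta)$ be the rate at which $X$ enters $g$, and let $q(\eta)\le1$ be the rate at which $Z_0$ and $Z_1$ enter $g$. Then $\lambda_g=\max\{(p+q)/2,\,p\}$. Both paths of $X$ contain $a$, so the delay on $a$ does not affect which of them is quicker from its head. A particle of $X$ that leaves $a$ at time $\xi\in[1,2]$ arrives at time $T_g(2\xi-1)$ on the first path, and at time $\xi+2=M(2\xi-1)$ on the second. By \eqref{eq:track}, the strictly slower path receives no flow for almost all such $\xi$. Thus $T_g>M$ implies $p=0$ and $\lambda_g\le1/2$. Where $T_g<M$, all of $X$ takes the first path, so $\lambda_g\ge p\ge1/2$. We conclude that $T_g=M$ and $\lambda_g=1/2$ on $[1,3]$. The latter means
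\begin{equation}\label{eq:g}
p=\min\{\tfrac12,\,1-q\}\qquad\text{on }[1,3].
\end{equation}

\emph{Edges $h_0$ and $h_1$.} A particle of $Z_j$ that departs at time $\theta\in[1,2)$ arrives at time $T_{h_j}(\theta)+j/2$ on its first path, and at time $T_g(\theta+j)=M(\theta)+j/2$ on its second. Moreover, $\lambda_{h_j}=f^+_{h_j}/2$. Where $T_{h_j}>M$, only $Y$ enters $h_j$, so $\lambda_{h_j}\le1/2$. Where $T_{h_j}<M$, all of $Z_j$ enters $h_j$, so $\lambda_{h_j}\ge1/2$. We conclude that $T_{h_j}=M$ and $f^+_{h_j}=1$ on $[1,2]$. Since $Z_j$ departs at rate $1$, it follows for $\theta\in[1,2]$ that
\begin{equation}\label{eq:h}
q(\theta+j)\text{ is the rate at which $Y$ enters $h_j$ at time $\theta$.}
\end{equation}

\emph{Edge $a$.} A particle of $Y$ that departs at time $\theta\in(0,1)$ arrives at time $T_{h_1}(T_a(\theta))$ on its first path, and at time $M(\theta+1)=T_{h_1}(\theta+1)$ on its second. The function $T_{h_1}$ is nondecreasing, and strictly increasing on $[1,2]$. Hence $T_a(\theta)<\theta+1$ implies $y(\theta)=1$, and then $\lambda_a(\theta)\ge1$ by \eqref{eq:a}. Likewise, $T_a(\theta)>\theta+1$ implies $y(\theta)=0$.

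Let $\theta^*$ be the largest time in $[0,1]$ with $T_a(\theta^*)\le2$. By \eqref{eq:d} and \eqref{eq:g}, commodity $X$ enters $b$ at a rate of at most $1$ during $[1,2]$. By \eqref{eq:track}, this gives $x\le T_a'$ on $[0,\theta^*]$. Where $T_a(\theta)>\theta+1$ in this interval, we thus have $x\le\lambda_a=(1+x)/2$, and so $\lambda_a\le1$. Lemma~\ref{lem:fork}(b) yields $T_a(\theta)=\theta+1$ and $\lambda_a=1$ on $[0,\theta^*]$. If $\theta^*<1$, then $T_a(\theta^*)<2$, contradicting the choice of $\theta^*$. Hence
\begin{equation}\label{eq:xy}
T_a(\theta)=\theta+1\quad\text{and}\quad x(\theta)+y(\theta)=1\qquad\text{for }\theta\in[0,1].
\end{equation}

\paragraph{Closing the ring.}
Let $\theta\in[0,1]$. By \eqref{eq:xy}, at time $1+\theta$ commodity $Y$ enters $h_0$ at rate $x(\theta)$ and $h_1$ at rate $1-x(\theta)$. So \eqref{eq:h} gives $q(1+\theta)=x(\theta)$ and $q(2+\theta)=1-x(\theta)$. By \eqref{eq:d} and \eqref{eq:xy}, we also have $p(1+2\theta)=x(\theta)/2$. Inserting this into \eqref{eq:g}, we find that the measurable function $x:[0,1]\to[0,1]$ satisfies, for almost all $\theta\in[0,1]$,
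\begin{equation}\label{eq:fun}
x\Bigl(\frac\theta2\Bigr)=\min\{1,\,2-2x(\theta)\},\qquad
x\Bigl(\frac{1+\theta}2\Bigr)=\min\{1,\,2x(\theta)\}.
\end{equation}

Let $R$ be the set on which $0<x<1$. If $\theta\notin R$, both values in \eqref{eq:fun} are $0$ or $1$. If $\theta\in R$, at least one of them is $1$. Thus at most one of the points $\theta/2$ and $(1+\theta)/2$ lies in $R$, and only if $\theta$ does. The measure of $R$ is therefore at most half of itself, so it is zero.

Hence $\chi:=2x-1$ takes the values $\pm1$ almost everywhere, and \eqref{eq:fun} becomes
\[
\chi(\theta/2)=-\chi(\theta),\qquad\chi((1+\theta)/2)=\chi(\theta).
\]
This gives $\int_0^1\chi=0$. By induction, the restriction of $\chi$ to any dyadic interval is a rescaled copy of $\chi$ or $-\chi$, so its integral is zero as well. Lebesgue's differentiation theorem now yields $\chi=0$ almost everywhere, a contradiction.\qed
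\end{proof}

The proof uses little of the junction model. Traffic is never held back at a merge, and at a fork it moves as fast as FIFO and the capacities allow, which is the rule of~\cite{Da95}. The edges leaving the sources may be given inflow capacity $8$ without any effect. If we then choose large wave times and set $\sigma_e=u_e(\tau_e+\omega_e)$, every edge is a link of the continuous-time link transmission model, that is, a kinematic wave road with a triangular fundamental diagram~\cite{HPS16,Yp07}. Route choice equilibria can thus fail to exist in that model, too.

Equation \eqref{eq:fun} also shows why one cannot simply let $\beta$ tend to zero in Theorem~\ref{thm:yes}. Iterating it from $x=0$ produces ever finer Thue--Morse patterns, whose weak limit $x=1/2$ is not a solution. That a volume is at its limit is preserved under weak convergence of the rates. That one of several rates is at its limit is not. The example relies on its exact data, and we do not know whether equilibria exist for $\beta=0$ and generic data, or for $\beta=0$ and two commodities.

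\end{document}
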